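\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\pf}{Pf}

\begin{document}

\title[Moments of Characteristic Polynomials]{Moments of Characteristic Polynomials of Wigner Matrices at the Edge and in the Bulk of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the joint moments, with arbitrary positive real exponents, of the modulus of the characteristic polynomial of a real-symmetric or Hermitian Wigner matrix. We show that they agree asymptotically with those of the Gaussian ensemble up to an explicit factor. The result is uniform in the position of the points, and its moment assumption is optimal. As consequences, we obtain the edge limits of the correlation functions of all even orders in both symmetry classes, and Fisher--Hartwig asymptotics for Hermitian Wigner matrices.
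\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

Let $\beta\in\{1,2\}$, let $\zeta$ be a real random variable, and let $\xi$ be a random variable which is real for $\beta=1$ and complex for $\beta=2$. Assume that
$$
\ee\zeta=\ee\xi=0,\qquad \ee|\xi|^2=1,\qquad \ee\xi^2=0\ \text{ if }\beta=2 .
$$
Let $X_N$ be the self-adjoint $N\times N$ matrix whose entries on and above the diagonal are independent, with the law of $\zeta$ on the diagonal and that of $\xi$ above it. Put
$$
H_N:=X_N/\sqrt N,\qquad \kappa_2:=\ee\zeta^2-2/\beta,\qquad \kappa_4:=\ee|\xi|^4-1-2/\beta .
$$
Gaussian entries with $\kappa_2=0$ give the GOE ($\beta=1$) and the GUE ($\beta=2$), which we mark by a superscript $\circ$. We consider the correlation functions and the joint moments of the characteristic polynomial,
$$
f_N(\lambda_1,\dots,\lambda_{2k}):=\ee\prod_{j=1}^{2k}\det(\lambda_j-X_N),\qquad
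F_N(z_1,\dots,z_k):=\ee\prod_{j=1}^k|\det(z_j-H_N)|^{\gamma_j},
$$
where $\gamma_1,\dots,\gamma_k>0$ are fixed real numbers.

The second-order correlation function was analysed in the bulk by \textsc{G\"otze} and \textsc{K\"osters} \cite{GK} and \textsc{K\"osters} \cite{Ko1}, and at the edge by \textsc{K\"osters} \cite{Ko2}. To state the edge result, put $\lambda_j:=2\sqrt N+\mu_jN^{-1/6}$,
\begin{gather*}
c_{N,k}:=\Big((\sqrt{2\pi}\,N!)^k\,N^{k(8k-4-\beta)/(6\beta)}\exp\big(2kN+N^{1/3}(\mu_1+\dots+\mu_{2k})\big)\Big)^{-1},\\
\mathbb K_2(\mu,\nu):=\frac{\ai(\mu)\ai'(\nu)-\ai'(\mu)\ai(\nu)}{\mu-\nu},\qquad
\mathbb K_1(\mu,\nu):=\frac{(\partial_\nu-\partial_\mu)\mathbb K_2(\mu,\nu)}{\mu-\nu}.
\end{gather*}
Suppose that $\ee|\xi|^4<\infty$, that $\zeta$ has the law of $\sqrt2\re\xi$, and, for $\beta=2$, that $\re\xi$ and $\im\xi$ are i.i.d. Then, by \cite{Ko2},
\begin{equation}\label{koesters}
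\lim_{N\to\infty}c_{N,1}\,f_N(\lambda_1,\lambda_2)=e^{\kappa_4/2}\,\mathbb K_\beta(\mu_1,\mu_2)\qquad(\mu_1,\mu_2\in\mathbb R).
\end{equation}
\textsc{Shcherbina} \cite{Sh1} treated all even orders $2k$ for Hermitian matrices with symmetrically distributed entries having $4k$ moments. See also \cite{Sh2} and \textsc{Afanasiev} \cite{Af} for related results, including the edge. These proofs rest on generating functions or on Grassmann integrals, and they require integer powers of the determinant.

Our main result covers all positive exponents, both symmetry classes and the whole spectrum. Let $m(z)$ be the root of $m^2-zm+1=0$ with $|m|\le1$. On $[-2,2]$ we take the boundary value from the upper half-plane. Put
$$
S_n:=\sum_{j=1}^k\gamma_j\re\big(m(z_j)^n\big),\qquad
\Theta:=\frac{\kappa_2}{2}\,(S_1^2-S_2)+\frac{\kappa_4}{4}\,(S_2^2-S_4).
$$

\begin{theorem}\label{main}
Let $\gamma_1,\dots,\gamma_k>0$ and $\gamma:=\gamma_1+\dots+\gamma_k$, and suppose that
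\begin{equation}\label{moments}
\ee|\xi|^{\max(4,2\gamma)}<\infty,\qquad \ee|\zeta|^{\max(2,\gamma)}<\infty .
\end{equation}
Then, as $N\to\infty$,
$$
F_N(z_1,\dots,z_k)=\big(e^{\Theta}+o(1)\big)\,F_N^\circ(z_1,\dots,z_k),
$$
uniformly for $z_1,\dots,z_k$ in any bounded subset of $\mathbb C$.
\end{theorem}

The points may be real, and they may merge or approach the edge at any speed. Assumption \eqref{moments} cannot be weakened. For $\gamma\le2$ it only says that the constants $\kappa_2,\kappa_4$ in $\Theta$ are finite. For $\gamma>2$ it is needed for $F_N$ to be finite, since for non-real $z$ the determinant has exact degree two in each off-diagonal entry and one in each diagonal entry. Negative exponents must be excluded as well, because a matrix of random signs is singular with positive probability.

At the edge we have $m=1$, and we obtain the following extension of \eqref{koesters}. Here $\Delta(\mu_1,\dots,\mu_n):=\prod_{i<j}(\mu_j-\mu_i)$.

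\begin{corollary}\label{edge}
{\rm(a)} Under \eqref{moments}, if $z_1,\dots,z_k\to2$, then
$$
F_N/F_N^\circ\longrightarrow\exp\big(\tfrac14\gamma(\gamma-1)(2\kappa_2+\kappa_4)\big).
$$
{\rm(b)} If $\ee|\xi|^{4k}+\ee|\zeta|^{2k}<\infty$, then, locally uniformly in $(\mu_1,\dots,\mu_{2k})\in\mathbb C^{2k}$, $c_{N,k}\,f_N(\lambda_1,\dots,\lambda_{2k})$ converges to $\exp(k(2k-1)(\kappa_2+\kappa_4/2))$ times
$$
\frac{\det\big(\mathbb K_2(\mu_i,\mu_{k+j})\big)_{i,j\le k}}{\Delta(\mu_1,\dots,\mu_k)\,\Delta(\mu_{k+1},\dots,\mu_{2k})}\quad(\beta=2),\qquad
\frac{\pf\big((\mu_j-\mu_i)\,\mathbb K_1(\mu_i,\mu_j)\big)_{i,j\le2k}}{\Delta(\mu_1,\dots,\mu_{2k})}\quad(\beta=1).
$$
\end{corollary}

In the bulk, the theorem shows that the Fisher--Hartwig asymptotics for the GUE are universal up to the factor $e^\Theta$. Let $\mathsf G$ be the Barnes function.

\begin{corollary}\label{bulk}
Let $\beta=2$, and let $z_1,\dots,z_k\in(-2,2)$ be fixed and distinct. Under \eqref{moments},
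$$
F_N\sim e^{\Theta}\prod_{j=1}^k\frac{\mathsf G(1+\gamma_j/2)^2}{\mathsf G(1+\gamma_j)}\Big(N\sqrt{4-z_j^2}\Big)^{\gamma_j^2/4}e^{\gamma_jN(z_j^2-2)/4}\prod_{i<j}|z_i-z_j|^{-\gamma_i\gamma_j/2}.
$$
\end{corollary}

For the GUE this formula is Theorem~1 of \textsc{Krasovsky} \cite{Kr}, so Corollary~\ref{bulk} is immediate from Theorem~\ref{main}. We do not evaluate $F_N^\circ$ in the remaining cases, we give no rate of convergence, and we do not treat signed products of odd order.

We close this section with some further related work. For non-integer exponents and non-Gaussian entries, the exponential growth rate was found by \textsc{Ben Arous}, \textsc{Bourgade} and \textsc{McKenna} \cite{BBM}, who also discuss when the moments are finite. \textsc{Bourgade} and \textsc{Mody} \cite{BM} proved a central limit theorem for the log-determinant. Away from $[-2,2]$, \textsc{Koehler} and \textsc{Leung} \cite{KL} obtained a functional limit theorem, with convergence of second moments, under a fourth moment assumption. The closest analogue of Theorem~\ref{main} known to us is due to \textsc{Cipolloni} and \textsc{Landon} \cite{CL}. It concerns non-Hermitian matrices with all moments finite, at mesoscopically separated points in the bulk, and its proof uses Dyson Brownian motion.

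Our proof borrows the usual scheme for the weak local law \cite{BK,EKYY}, approximate integration by parts \cite{KKP}, loop equations \cite{Jo}, and entrywise replacement \cite{TV} in the continuous form of \cite{KY}. The idea that fluctuations on many mesoscopic scales smooth out the dependence on the energy comes from \cite{BEYY}. \textsc{Bourgade} and \textsc{Huang} \cite{BH} showed, by a different argument, that loop equations can replace Dyson Brownian motion in proofs of universality.

\section{Outline of the Proofs}

The basic observation is that a perturbation of small rank acts on $F_N$ like a microscopic translation of the points $z_j$, times an explicit factor. We then show that such translations have only a trivial effect. Together, these facts determine how $F_N$ depends on a single entry of the matrix.

All data may depend on $N$. We write $a\preceq b$ if $|a|\le N^\varepsilon b$ for every $\varepsilon>0$ and all large $N$. An event is \emph{overwhelming} if the probability of its complement decays faster than any power of $N$. The letters $c$ and $C$ denote small and large positive constants. Our estimates are stated for arbitrary sequences of data. They are therefore uniform, as one sees by choosing the worst case for each $N$.

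\medskip\noindent\emph{The points.}
It suffices to prove Theorem~\ref{main} along a subsequence of any given bounded sequence of points with $\im z_j\ge0$. We may thus assume that the $z_j$ converge, and that so do all quotients $\log(1+N\im z_j)/\log N$ and $\log(1+N|z_i-z_j|)/\log N$. Then there are $\delta\in(0,1)$, a partition $J_0,J_1,\dots,J_d$ of $\{1,\dots,k\}$ and real numbers $E_1,\dots,E_d$ such that
$$
N\im z_j\ge N^\delta\ \ (j\in J_0),\qquad N|z_j-E_\ell|\preceq1\ \ (j\in J_\ell,\ \ell\ge1),\qquad N|E_\ell-E_{\ell'}|\ge N^\delta\ \ (\ell\ne\ell').
$$
We call $J_1,\dots,J_d$ the \emph{clusters}. The points are \emph{regularized} if $(N\im z_j)^{-1}\preceq1$ for all $j$. Put $m_j:=m(z_j)$ for $j\in J_0$ and $m_j:=m(E_\ell)$ for $j\in J_\ell$, so that $m_j=m(z_j)+o(1)$. For $x\in\mathbb R^d$, let
\begin{equation}\label{Phi}
\Phi_x(M):=\prod_{j\in J_0}|\det(z_j-M)|^{\gamma_j}\prod_{\ell=1}^d\prod_{j\in J_\ell}\Big(e^{-x_\ell\re m_j}\,|\det(z_j+x_\ell/N-M)|\Big)^{\gamma_j}.
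\end{equation}
For a random matrix $M$, let $Z_M(x):=\ee\,\Phi_x(M)$. Thus $F_N=Z_{H_N}(0)$.

\medskip\noindent\emph{The matrices.}
Put $h:=\xi/\sqrt N$ and $h':=\zeta/\sqrt N$. By \eqref{moments}, we can choose $\theta=\theta_N\ge1/\log N$ tending to zero so slowly that
\begin{equation}\label{trunc}
\varepsilon_N:=N^2\,\ee\big[(1+\tfrac{|h|}\theta)^{\max(4,2\gamma)};\,|h|>\theta\big]+N\,\ee\big[(1+\tfrac{|h'|}\theta)^{\max(2,\gamma)};\,|h'|>\theta\big]\longrightarrow0,
\end{equation}
both for the given and for the Gaussian entries. Let $W_N$ and $W_N^\circ$ be obtained from $H_N$ and $H_N^\circ$ by conditioning all entries to have modulus at most $\theta$. By \eqref{trunc}, this changes the moments up to order four of an off-diagonal entry by $o(N^{-2})$, and the first two moments of a diagonal entry by $o(N^{-1})$.

All matrices $W$ and $B$ below are self-adjoint, and real if $\beta=1$. A random matrix $W$ with independent entries on and above the diagonal is \emph{regular} if $|W_{pq}|\le\theta$ and
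\begin{equation}\label{regular}
\max_p\sum_q\Big(|\ee W_{pq}|+\big|\ee|W_{pq}|^2-\tfrac1N\big|+(\beta-1)|\ee W_{pq}^2|+\ee|W_{pq}|^4\Big)\le\frac CN .
\end{equation}
The matrices $W_N$ and $W_N^\circ$ are regular, and they remain so if one entry is set to zero. A deterministic matrix $B$ is \emph{small} if $\max_p\sum_q|B_{pq}|\le\theta$. Put
\begin{gather*}
P_\ell(a):=1-E_\ell a+a^2,\qquad \phi_\ell(a):=\int_0^a\frac{ds}{P_\ell(s)},\\
\phi(B):=\big(\tr\phi_\ell(B)\big)_{\ell=1,\dots,d},\qquad \psi(B):=\prod_{j=1}^k|\det(1-m_jB)|^{\gamma_j}.
\end{gather*}

In Propositions \ref{shift}--\ref{large}, the points are regularized.

\begin{proposition}\label{shift}
Let $W$ be regular, let $B$ be small with $n\preceq1$ non-zero entries, and let $|x|\preceq1$. Then
$$
Z_{W+B}(x)=\psi(B)\,Z_W\big(x-\phi(B)\big)\,\big(1+O(N^{-c})\big).
$$
\end{proposition}

\begin{proposition}\label{flat}
Let $W$ be regular and $|x|\preceq1$. Then $\partial_{x_\ell}\log Z_W(x)\to0$ for $\ell=1,\dots,d$.
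\end{proposition}

\begin{proposition}\label{compare}
We have $Z_{W_N}(0)=(e^\Theta+o(1))\,Z_{W_N^\circ}(0)$.
\end{proposition}

\begin{proposition}\label{large}
We have $Z_{H_N}(0)\sim Z_{W_N}(0)$ and $Z_{H_N^\circ}(0)\sim Z_{W_N^\circ}(0)$.
\end{proposition}

\begin{proposition}\label{reg}
For points which need not be regularized, there is $y=y_N\in(0,1)$ with $y^{-1}\preceq1$ such that adding $\ii y/N$ to all $z_j$ with $j\notin J_0$ changes $F_N$ and $F_N^\circ$ only by factors $1+o(1)$.
\end{proposition}

Propositions \ref{compare} and \ref{large} give Theorem~\ref{main} for regularized points. Since $\Theta$ is continuous, Proposition~\ref{reg} reduces the general case to this one. Corollary~\ref{edge}\,(a) is a special case of the theorem, and part (b) will follow by analytic continuation.

\section{The Proofs}

We begin with three lemmas about a tilted measure. Let the points be regularized, let $W$ be regular, and let $|x|\preceq1$. Let $\Psi$ be the product \eqref{Phi} in which the factor belonging to $J_\ell$ is evaluated at $W+B_\ell$, for $\ell=0,\dots,d$. We need two cases:
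\begin{enumerate}
\item[(A)] $B_0=\dots=B_d=B$, where $B$ is small.
\item[(B)] $B_\ell=ae_1e_1^*$ for one $\ell\ge1$, where $a$ is real, $|a|\preceq1$ and $|1-a\,m(E_\ell)|\ge c(1+|a|)$. All other $B_{\ell'}$ vanish, and we put $B:=0$.
\end{enumerate}
Let $u:=\ee\Psi$, and let $\pp^*$ be the measure with density $\Psi/u$, with expectation $\ee^*$. For random variables, $\preceq$ is understood with overwhelming $\pp^*$-probability. All random variables to which we apply it are bounded by a power of $N$, so such bounds pass to $\ee^*$. Put $G(z):=(z-W-B)^{-1}$ and $g(z):=N^{-1}\tr G(z)$.

\begin{lemma}\label{local}
There is $\eta_*\preceq N^{-1}$ such that, with overwhelming $\pp^*$-probability,
\begin{equation}\label{law}
\max_{p,q}|G_{pq}(z)-m(z)\delta_{pq}|=o(1)\qquad(|z|\le C,\ \im z\ge\eta_*),
\end{equation}
and, if moreover $\im z\ge N^{-1+\delta}$,
\begin{equation}\label{avlaw}
|g(z)-m(z)|^2\le N^{-c}+\frac CN\sum_{p,q}\big(|B_{pq}|+\mathbf 1\{|W_{pq}|>N^{-\delta/8}\}\big).
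\end{equation}
\end{lemma}

\begin{proof}
We prove both estimates for $|\re z|\le C$ and $N^{-1+\delta}\le\im z\le C$, with an arbitrary fixed $\delta\in(0,1)$. A diagonal argument then provides $\eta_*$.

Put $M:=W+B$ and $\epsilon:=\delta/8$. Fix $p$. Let $R$ be the resolvent of $M$ with row and column $p$ removed, and let $h$ be column $p$ without its diagonal entry. Then
\begin{equation}\label{schur}
G_{pp}^{-1}=z-M_{pp}-h^*Rh,\qquad G_{pq}=G_{pp}(h^*R)_q,\qquad R_{qr}=G_{qr}-G_{qp}G_{pr}/G_{pp}.
\end{equation}
Also $|\tr G-\tr R|\le C/\im z$ by interlacing, and every resolvent satisfies the Ward identity $\sum_r|R_{qr}|^2=|\im R_{qq}|/|\im z|$.

By Schur's formula, the ratio of each determinant in $\Psi$ to its $(p,p)$-minor lies between $N^{-C}$ and $N^C$ in modulus. So a change of row and column $p$ alters $\Psi$ by a factor of at most $N^C$. Consequently, \emph{an event which is overwhelming for $\pp$, conditionally on the entries outside row and column $p$ and uniformly in them, is overwhelming for $\pp^*$.}

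Write $h=w+b$, where $w_q$ is the centered version of $W_{qp}\mathbf 1\{|W_{qp}|\le N^{-\epsilon}\}$. By \eqref{regular}, we have $\ee|w_q|^2\le C/N$, $\sum_q|\ee|w_q|^2-1/N|\le CN^{-1/2}$ and $\|b\|_1+|M_{pp}|\le C\varrho_p$, where
$$
\varrho_p:=N^{-\epsilon/3}+\sum_q\big(|B_{pq}|+|W_{pq}|\mathbf 1\{|W_{pq}|>N^{-\epsilon}\}\big).
$$
The probability that at least $n$ entries of row $p$ exceed $N^{-\epsilon}$ is at most $(CN^{-1+4\epsilon})^n$. Taking $n=\lceil\theta^{-1/2}\rceil$, we see that $\max_p\varrho_p=o(1)$ with overwhelming probability.

Condition on $R$, and suppose that its entries are bounded by a constant $C_1$. By the Ward identity and Bernstein's inequality, the following quantities are $\preceq N^{-\epsilon}$: the entries of $Rw$ and $w^*R$, the partial sums $y_q:=\sum_{r<q}R_{qr}w_r$ and $y_q':=\sum_{r<q}\bar w_rR_{rq}$, and $\sum_q(|w_q|^2-1/N)R_{qq}$. The off-diagonal part of $w^*Rw$ is the martingale $\sum_q(\bar w_qy_q+w_qy_q')$. Stop it when some $|y_q|$ or $|y_q'|$ exceeds $N^{-\epsilon/2}$. Bernstein's inequality for martingales then shows that it is $\preceq N^{-\epsilon/2}$. Hence
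\begin{equation}\label{lde}
|h^*Rh-g|+\max_q|(h^*R)_q|\le C\varrho_p .
\end{equation}
By a union bound over $p$ and a fine net of points $z$, there is an overwhelming event for $\pp^*$ on which \eqref{lde} holds for all $p$ and $z$ with $\max|R_{qr}|\le C_1$.

We work on this event. Call $z$ \emph{good} if $\im z\ge1$ or if the left-hand side of \eqref{law} is at most $|m(z)|/2$. At a good point the entries of $G$ and $R$ are bounded by a fixed constant, which we take as $C_1$. So \eqref{schur} and \eqref{lde} give
$$
G_{pp}^{-1}=z-g+O(\varrho_p),\qquad G_{pq}=O(\varrho_p)\ \ (p\ne q),\qquad (g-m)(g-1/m)=O(\bar\varrho),
$$
where $\bar\varrho:=N^{-1}\sum_p\varrho_p$. For $\im z\ge2$ we have $|g-1/m|\ge1/2$, and so $g-m=O(\bar\varrho)$. Now lower $\im z$ through good points. The distance $|m-1/m|=|z^2-4|^{1/2}$ between the two roots decreases. While it exceeds $C\bar\varrho^{1/2}$, continuity keeps $g$ near the root $m$. Afterwards the two roots are within $C\bar\varrho^{1/2}$ of each other. In both cases $g-m=O(\bar\varrho^{1/2})$, which gives \eqref{avlaw} and, since $z-m=1/m$, also \eqref{law}. As \eqref{law} improves on the definition of goodness, all points are good by continuity.
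\end{proof}

Let $D_{pq}$ be the Wirtinger derivative $\partial/\partial W_{qp}$ if $\beta=2$, and the derivative in the direction $(e_pe_q^*+e_qe_p^*)/2$ if $\beta=1$. With $\tau:=2-\beta$,
\begin{equation}\label{rules}
D_{pq}\log\det(z-W-B)=-G_{pq},\qquad D_{pq}G_{rs}=\tfrac\beta2\,(G_{rq}G_{ps}+\tau G_{rp}G_{qs}).
\end{equation}
Let $D^\ell_{pq}$ be this derivative acting only on the factor of $\Psi$ belonging to $J_\ell$. Up to a constant, this factor is $\prod_\alpha\det(z_\alpha-W-B_\ell)^{\omega_\alpha}$. Here $z_\alpha$ runs through the translated points of $J_\ell$ and their conjugates, and $\omega_\alpha=\gamma_j/2$. Put $G^\alpha:=(z_\alpha-W-B_\ell)^{-1}$. A \emph{monomial} is a product of boundedly many entries of the $G^\alpha$. In case (A) we also admit entries of $G(z)$ with $z$ bounded and $|N\im z|^{-1}\preceq1$. If $Q$ is a monomial, the derivatives of $\Psi Q$ are linear combinations of expressions of the same form.

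\begin{lemma}\label{stein}
Let $Q$ be a monomial and $F:=\Psi Q$. Then $Q\preceq1$, and
\begin{equation}\label{sup}
\ee\sup_{W'}|F(W')|\preceq u,
\end{equation}
where $W'$ differs from $W$ only in a prescribed bounded set of entries, and there by at most $2\theta$. Moreover,
\begin{equation}\label{ibp}
\ee[W_{pq}F]-\frac2{\beta N}\,\ee[D_{pq}F]\preceq\sigma_{pq}\,u,
\end{equation}
where $\sigma_{pq}=\sigma_{qp}\ge0$ and $\sum_q\sigma_{pq}\le CN^{-1/2}$.
\end{lemma}

\begin{proof}
Adding a matrix $A$ changes a resolvent $G$ into $G+GA(1-GA)^{-1}G$. Apply this first with $A=ae_1e_1^*$ in case (B), and then with $A=W'-W$. On the event \eqref{law}, all resolvents in question then have bounded entries when $\im z$ is raised to at least $\eta_*$. For any resolvent, the Ward identity gives
\begin{equation}\label{mono}
|\partial_\eta G_{pq}(E+\ii\eta)|\le\eta^{-1}\,|G_{pp}G_{qq}|^{1/2}.
\end{equation}
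Hence the largest entry grows at most by the factor $\eta_*/\eta\preceq1$ when $\im z$ is lowered from $\eta_*$ to its actual value $\eta$. This shows that $\sup|Q(W')|\preceq1$. The ratio $\Psi(W')/\Psi(W)$ is a product of positive powers of terms $|\det(1-G^\alpha(W'-W))|$. These are determinants of bounded size, so the ratio is $\preceq1$ too. This proves \eqref{sup}.

For \eqref{ibp}, expand $F$ to first order and $D_{pq}F$ to order zero in $W_{pq}$ around $0$, and bound the remainders by \eqref{sup}. One may take for $\sigma_{pq}$ the summand in \eqref{regular} plus $\ee|W_{pq}|^3+N^{-3/2}+\delta_{pq}/N$.
\end{proof}

The next lemma is the core of the argument. Put $\gamma^{(\ell)}:=\sum_{j\in J_\ell}\gamma_j$.

\begin{lemma}\label{transport}
In case {\rm(A)}, suppose that $B$ has $\preceq1$ non-zero entries. Let $v$ be a unit vector with $\preceq1$ non-zero coordinates, real if $\beta=1$, such that $B_\ell v=av$. Let $\partial_a$ be the derivative with respect to $B_\ell$ in the direction $vv^*$. If $\ell\ge1$, then
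\begin{equation}\label{pde}
P_\ell(a)\,\partial_a\log u+\partial_{x_\ell}\log u=\gamma^{(\ell)}\big(a-\re m(E_\ell)\big)+O(N^{-c}).
\end{equation}
If $\ell=0$ and we are in case {\rm(A)}, then
\begin{equation}\label{meso}
\partial_a\log u=\sum_{j\in J_0}\gamma_j\,\partial_a\log|1-am_j|+O(N^{-c}).
\end{equation}
\end{lemma}

\begin{proof}
An index $v$ stands for contraction with $\bar v$ in the first position and with $v$ in the second. Thus $\partial_au=\ee D^\ell_{vv}\Psi$. We write $\approx$ for equality up to $O(N^{-c}u)$.

Let $\ell\ge1$, $E:=E_\ell$ and $M:=W+B_\ell$. If $\alpha$ belongs to $J_\ell$ and $\alpha'$ to another group $J_{\ell'}$, then $|z_\alpha-z_{\alpha'}|\ge N^{-1+\delta}/2$ and
$$
(z_\alpha-z_{\alpha'})\,G^{\alpha'}G^\alpha=G^{\alpha'}-G^\alpha+G^{\alpha'}(B_\ell-B_{\ell'})G^\alpha .
$$
The same holds with the order of the factors reversed. Hence
\begin{equation}\label{cross}
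\text{all entries of }N^{-1}G^{\alpha'}G^\alpha\text{ and }N^{-1}G^\alpha G^{\alpha'}\text{ are }\preceq N^{-\delta}.
\end{equation}

We use two identities for the matrix $D^\ell\Psi=-\Psi\sum_\alpha\omega_\alpha G^\alpha$. First, $MG^\alpha=z_\alpha G^\alpha-1$ and $z_\alpha-E\preceq N^{-1}$. Taking the $(v,v)$ entry of $MD^\ell\Psi$, we get
$$
\sum_r\ee[W_{vr}D^\ell_{rv}\Psi]\approx(E-a)\,\partial_au+\gamma^{(\ell)}u .
$$
Apply \eqref{ibp} on the left, with $D=\sum_{\ell'}D^{\ell'}$. The terms with $\ell'\ne\ell$ are negligible by \eqref{cross}. Therefore
\begin{equation}\label{first}
\Xi:=\frac2{\beta N}\sum_r\ee\big[D^\ell_{vr}D^\ell_{rv}\Psi\big]\approx(E-a)\,\partial_au+\gamma^{(\ell)}u .
\end{equation}

Second, $D^\ell\Psi$ commutes with $M$, that is, $\sum_s(M_{ps}D^\ell_{sr}-M_{sr}D^\ell_{ps})\Psi=0$. Differentiate this identity for the $\ell$th factor by $D_{rq}$, and sum over $r$. The derivatives falling on $M$ contribute $\frac\beta2(\delta_{pq}\tr D^\ell-ND^\ell_{pq})\Psi$, for both values of $\beta$. Contracting with $\bar v_pv_q$, we obtain
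\begin{equation}\label{second}
\frac1N\tr D^\ell\Psi-D^\ell_{vv}\Psi+\frac2{\beta N}\sum_{r,s}\big(M_{vs}D^\ell_{sr}-M_{sr}D^\ell_{vs}\big)D^\ell_{rv}\Psi=0 .
\end{equation}
Take expectations and split $M=B_\ell+W$. The part $B_\ell$ contributes $a\,\Xi$ from the first term in the bracket, and $\preceq u/N$ from the second. By \eqref{ibp}, the part $W$ contributes
$$
\frac4{\beta^2N^2}\sum_{\ell'}\sum_{r,s}\ee\Big[\big(D^{\ell'}_{vs}D^\ell_{sr}-D^{\ell'}_{sr}D^\ell_{vs}\big)D^\ell_{rv}\Psi\Big],
$$
up to an error $\preceq N^{-1/2}u$. The terms with $\ell'=\ell$ cancel. For $\ell'\ne\ell$, by \eqref{rules}, the sum over $s$ produces an entry of $G^{\alpha'}G^\alpha$ or $G^\alpha G^{\alpha'}$ in every term. So these terms are $\preceq N^{-\delta}u$ by \eqref{cross}. With \eqref{first}, it follows that
$$
N^{-1}\,\ee\tr D^\ell\Psi\approx\partial_au-a\,\Xi\approx P_\ell(a)\,\partial_au-\gamma^{(\ell)}a\,u .
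$$
Since $\partial_{x_\ell}\Psi=-N^{-1}\tr D^\ell\Psi-\gamma^{(\ell)}\re m(E_\ell)\,\Psi$, this is \eqref{pde}.

Now let $j\in J_0$ and $G:=G(z_j)$. We have $(z_j-a)G_{vv}-1=\sum_rW_{vr}G_{rv}$. Multiply by $\Psi$ and apply \eqref{ibp}. The main term is $\ee[\Psi gG_{vv}]$. The other terms contain a sum $N^{-1}\sum_rG^\alpha_{vr}G_{rv}$, which is $\preceq N^{-\delta/2}$ by the Cauchy--Schwarz inequality and the Ward identity. By \eqref{sup},
$$
\pp^*(|W_{pq}|>N^{-\delta/8})\preceq\pp(|W_{pq}|>N^{-\delta/8}),
$$
so \eqref{avlaw} and \eqref{regular} give $\ee^*|g-m_j|^2=O(N^{-c})$. As $z_j-m_j=1/m_j$, we find $\ee^*G_{vv}=m_j/(1-am_j)+O(N^{-c})$. Finally $\partial_a\log u=-\sum_{j\in J_0}\gamma_j\re\ee^*G_{vv}(z_j)$, which proves \eqref{meso}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shift}]
With $m=m(E_\ell)$ we have $P_\ell(a)=(1-am)(1-a/m)$, and so
\begin{equation}\label{Pm}
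P_\ell(a)\,\partial_a\log|1-am|=a-\re m .
\end{equation}
Diagonalize $B$ on the at most $n$ coordinates which carry it. Apply Lemma~\ref{transport} to $tB$, $0\le t\le1$, for each eigenvector and each $\ell$. Since $P_\ell\ge1/2$ on $[-\theta,\theta]$, we get
$$
\frac d{dt}\log\frac{Z_{W+tB}\big(x-\phi(B)+\phi(tB)\big)}{\psi(tB)}=O(nN^{-c}).
$$
Integration over $t$ completes the proof.
\end{proof}

We shall also need an elementary inequality for polynomials.

\begin{lemma}\label{poly}
Let $n,\nu\in\{1,2\}$, and let $\mathcal Y:=\{0,\frac1{4k},\dots,\frac{2k}{4k}\}^n$. If $p_1,\dots,p_k$ are complex polynomials on $\mathbb R^n$ of degree at most $\nu$, then
$$
\prod_j|p_j(t)|^{\gamma_j}\le C(1+|t|)^{\nu\gamma}\sum_{y\in\mathcal Y}\prod_j|p_j(y)|^{\gamma_j}\qquad(t\in\mathbb R^n),
$$
where $C$ depends only on $\gamma_1,\dots,\gamma_k$.
\end{lemma}

\begin{proof}
We may assume that the coefficient vector of each $p_j$ has norm one. The product $p_1\cdots p_k$ has degree at most $2k$, so it does not vanish identically on $\mathcal Y$. By compactness, the sum on the right is bounded below.
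\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Translating the clusters preserves our assumptions, so it suffices to consider $x=0$. Fix $\ell\ge1$. In this proof $x$ denotes the single variable $x_\ell$, and we write $E$, $m$, $P$, $\phi$, $\gamma'$ for $E_\ell$, $m(E_\ell)$, $P_\ell$, $\phi_\ell$, $\gamma^{(\ell)}$. Put $L(x):=\log Z_W(x)$. We shall prove two claims.

\medskip\noindent\emph{Claim 1:} For fixed $R$, we have $L'(x_2)\ge L'(x_1)-o(1)$ whenever $-R\le x_1\le x_2\le R$.

\medskip\noindent\emph{Claim 2:} For every $s>0$ there is $R$, depending only on $s$, $\lim E$ and the exponents, such that for large $N$ neither $L'\ge s$ nor $L'\le-s$ holds on all of $[-R,R]$.

\medskip
These imply $L'(0)\to0$. Indeed, if $L'(0)\ge2s$ along a subsequence, then $L'\ge s$ on $[0,2R]$ by Claim~1. If $L'(0)\le-2s$, then $L'\le-s$ on $[-2R,0]$. After a translation of the cluster, either statement contradicts Claim~2.

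\medskip\emph{Proof of Claim 1:}
We use case (A) with $B=0$. Fix an integer $K$, and put $w_n:=E+\ii N^{-1+n\delta/(10K)}$ for $n=1,\dots,K$. The constant $c$ may now depend on $K$. For such a point $w=E+\ii\eta$, define
\begin{gather*}
\nabla_w:=\frac{\ii\eta}N\sum_{p,q}G_{qp}(w)D_{pq},\qquad Y_w:=\gamma'(g(w)-m)-T_w,\\
T_w:=\frac{\ii\beta\eta}2\Big(N\big(wg(w)-1-g(w)^2\big)+\tau g'(w)\Big).
\end{gather*}
Let $\nabla$ and $Y$ be the averages over $n$ of $\re\nabla_{w_n}$ and $\re Y_{w_n}$. They do not depend on $x$.

Let $Q\in\{1,Y\}$. Then $Q$ is a combination of monomials whose coefficients have total size $O(N^{1/10})$. Apply \eqref{ibp} to $G_{qp}(w)\Psi Q$, multiply by $\ii\beta\eta/2$, and sum over $p$ and $q$. Since $\tr WG(w)=N(wg-1)$ and $\sum_{p,q}D_{pq}G_{qp}=\frac\beta2(N^2g^2-\tau Ng')$, we get
$$
\ee[\nabla_w(\Psi Q)]=\ee[\Psi Q\,T_w]+O(N^{-1/4}u).
$$
By the resolvent identity,
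$$
\nabla_w\log\Psi=-\sum_\alpha\omega_\alpha\frac{\ii\eta}{w-z_\alpha}\big(g(z_\alpha)-g(w)\big).
$$
The fraction is $1+O(N^{-c})$ for the points of $J_\ell$, and $O(N^{-c})$ for all others. So $\nabla_w\log\Psi=-\partial_x\log\Psi+\gamma'(g(w)-m)$, up to a real constant multiple of $\ii\gamma'\im m$ and an error $\preceq N^{-c}$. The imaginary constant disappears on taking real parts, and averaging gives
\begin{equation}\label{loop}
\ee^*[Q\,\partial_x\log\Psi]=\ee^*[QY]+\ee^*[\nabla Q]+O\big(N^{-c}(1+\ee^*|Q|)\big).
\end{equation}

Next we bound $\nabla Y$ on the event \eqref{law}. Let $w,w'$ be among the $w_n$ and their conjugates, at heights $\eta,\eta'$, where $\nabla_{\bar w}$ and $Y_{\bar w}$ are defined by conjugation. Put $t:=N^{-1}\tr G(w)G(w')^2$. By the Ward identity,
$$
|t|\le\frac C{\eta\eta'},\qquad|\nabla_wg(w')|=\frac{\eta|t|}N,\qquad|\nabla_wg'(w')|\le\frac C{N\eta'^2}.
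$$
Hence $|\nabla_wY_{w'}|\le C\eta\eta'|t|+o(1)\le C$. If $\eta\ne\eta'$, we use instead
$$
t=-\frac{g'(w')}{w-w'}-\frac{g(w')-g(w)}{(w-w')^2}.
$$
Here $\eta'g'(w')=o(1)$ by \eqref{law} and Cauchy's estimate, and $\eta/\eta'$ tends to $0$ or $\infty$. So $\eta\eta't=o(1)$. Only a fraction $1/K$ of the pairs have $\eta=\eta'$, and thus $|\nabla Y|\le C/K+o(1)$ with $C$ independent of $K$.

Since $\partial_x\log\Psi\preceq1$, \eqref{loop} with $Q=Y$ now shows that $\ee^*Y^2\preceq1$. With $Q=1$ it gives $L'=\ee^*Y+O(N^{-c})$. Therefore
$$
\partial_x\,\ee^*Y=\ee^*[Y\partial_x\log\Psi]-L'\,\ee^*Y=\operatorname{Var}^*(Y)+\ee^*[\nabla Y]+o(1)\ge-C/K-o(1).
$$
As $K$ is arbitrary, Claim~1 follows.

\medskip\emph{Proof of Claim 2:}
Let $u(a,x)$ be the value of $u$ in case (B). Suppose that (B) and $P>0$ hold between $0$ and $a$, and that $|\phi(a)|\preceq1$. Integrating \eqref{pde} along its characteristics and using \eqref{Pm}, we get
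\begin{equation}\label{char}
u(a,x)=|1-am|^{\gamma'}\,e^{L(x-\phi(a))+o(1)}\qquad(|x|\preceq1).
\end{equation}
Replacing $W$ by $-W$ if necessary, we may assume that $E_\infty:=\lim E\ge0$.

\emph{The bulk, $E_\infty<2$.} Here $P(a)=|1-am|^2\ge c(1+|a|)^2$, so \eqref{char} holds for all $|a|\preceq1$. With $\ee^*$ taken at $a=0$ and $x=0$,
$$
u(a,0)=e^{L(0)}\,\ee^*\prod_{j\in J_\ell}|1-aG_{11}(z_j)|^{\gamma_j}.
$$
By \eqref{law} and \eqref{mono}, there is $\Gamma\preceq1$ with $\Gamma\to\infty$ such that $|G_{11}(z_j)|\ge1/\Gamma$ with overwhelming probability. For $a=\Gamma^2$ it follows that $u(a,0)\sim u(-a,0)$. By \eqref{char}, $L(-\phi(a))-L(-\phi(-a))\to0$. But $\phi(\pm a)$ stays bounded, and $\phi(a)-\phi(-a)\to2\pi(4-E_\infty^2)^{-1/2}>0$. This proves the claim.

\emph{Outside the spectrum, $E_\infty>2$.} Now $0<m\le1-c$, and (B) holds on $[0,m]$. Take $a:=m-1/N$. Then $\phi(a)=O(\log N)$, $P(a)=O(1/N)$ and $\partial_a\log u\preceq1$. So \eqref{pde} gives $\partial_x\log u(a,x)=O(N^{-c})$ for $|x|\preceq1$. By \eqref{char}, $L(1)-L(0)\to0$, which proves the claim.

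\emph{The edge, $E_\infty=2$.} Now (B) holds on compact subsets of $[0,1)$. With $t:=a/(1-a)$, \eqref{char} reads
$$
u(a,0)=(1+t)^{-\gamma'}e^{L(-t+o(1))+o(1)}.
$$
Let $U_1$ and $U_2$ be the suprema of $u(a,0)$ over $0\le t\le1$ and over $R/3\le t\le R/2$. Both ranges correspond to intervals in $[0,1]$ of length at least $c/R$. Each determinant is affine in $a$, so Lemma~\ref{poly}, rescaled to these intervals, gives $|\log(U_1/U_2)|\le C\log R$. If $|L'|\ge s$ on $[-R,R]$, the last display gives $|\log(U_1/U_2)|\ge s(R/3-2)-C\log R$. This is impossible for large $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Let $W^t$ be the matrix whose entries are taken independently from $W_N$ with probability $t$, and from $W_N^\circ$ otherwise. It is regular. Fix a smooth, compactly supported probability density $\chi$ on $\mathbb R^d$, and put $\bar Z(t):=\int\chi(x)Z_{W^t}(x)\,dx$. (If $d=0$, omit the integral.) By Proposition~\ref{flat}, $\bar Z(t)\sim Z_{W^t}(0)$. So it suffices to show that $\bar Z'/\bar Z=\Theta+o(1)$ uniformly in $t$. We have
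\begin{equation}\label{lind}
\bar Z'(t)=\sum_{p\le q}\big(\ee\,U_{pq}(h)-\ee\,U_{pq}(h^\circ)\big),
\end{equation}
where $h$ and $h^\circ$ are the $(p,q)$ entries of $W_N$ and $W_N^\circ$, and $U_{pq}(h)$ is the value of $\bar Z(t)$ when this entry is set equal to $h$.

Fix $p$ and $q$, and write $U:=U_{pq}$. Let $W$ be $W^t$ with the $(p,q)$ entry set to zero, and let $B(h)$ be the matrix carrying only this entry. By Propositions \ref{shift} and \ref{flat},
$$
U(h)=\psi(B(h))\int\chi\big(x+\phi(B(h))\big)Z_W(x)\,dx+O\big(N^{-c}U(0)\big)\qquad(|h|\le\theta).
$$
For $p\ne q$ the eigenvalues of $B(h)$ are $\pm|h|$ and $0$. So in all cases $\psi(B(h))$ and $\phi(B(h))$ are smooth in $h$, with bounded derivatives. The derivatives of $U$ up to order five are $\preceq U(0)$ by \eqref{sup}. Since $\theta\ge1/\log N$, interpolation between $C^0$ and $C^5$ shows that the error term is $O(N^{-c}U(0))$ in $C^4$ as well. Moreover, $Z_W(x)\sim U(0)$ on bounded sets, and derivatives of the integral fall only on $\chi$. Hence
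\begin{equation}\label{U}
U(h)/U(0)=\psi(B(h))+e(h),\qquad\|e\|_{C^4(|h|\le\theta)}=o(1).
\end{equation}
In particular, $U(0)\sim\bar Z(t)$. Up to $o(1)$ in the coefficients,
$$
\psi(B(h))=\begin{cases}1-S_1h+\frac12(S_1^2-S_2)h^2+O(|h|^3)&(p=q),\\[2pt] 1-S_2|h|^2+\frac12(S_2^2-S_4)|h|^4+O(|h|^6)&(p\ne q).\end{cases}
$$
By Taylor's formula, a diagonal term of \eqref{lind} therefore equals
$$
\bar Z(t)\,N^{-1}\big(\tfrac12\kappa_2(S_1^2-S_2)+o(1)\big).
$$
For $p\ne q$, the moments of $h$ and $h^\circ$ differ by $o(N^{-2})$ up to order two, and by $O(N^{-3/2})$ at order three. We show below that the third derivatives of $U$ at $0$, and hence those of $U(0)\,e$, are $\preceq N^{-1}U(0)$. Then an off-diagonal term equals
$$
\bar Z(t)\,N^{-2}\big(\tfrac12\kappa_4(S_2^2-S_4)+o(1)\big),
$$
and summation gives $\bar Z'/\bar Z=\Theta+o(1)$.

It remains to bound the third derivatives. Let $(p,q)=(1,2)$, say, and fix $x$. For $r\ge3$, change the sign of each $W_{1r}$ with probability $s_1$ and of each $W_{2r}$ with probability $s_2$, independently. The resulting matrix $W^s$ is regular. Let $V(s_1,s_2)$ be the expectation at $W^s$ of a third derivative of $\Phi_x$ in the entry $(1,2)$. Conjugation by diagonal sign matrices shows that
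$$
V(0,0)=-V(1,0)=-V(0,1)=V(1,1),\qquad\text{so that}\qquad4V(0,0)=\iint_{[0,1]^2}\partial_{s_1}\partial_{s_2}V .
$$
Changing the sign of $W_{1r}$ alters the expectation of a function of this entry by at most $C(|\ee W_{1r}|+\ee|W_{1r}|^3)$ times its $C^3$-norm. The sum of these factors over $r$ is $O(N^{-1/2})$, and the same holds in row two. By \eqref{sup}, it follows that $\partial_{s_i}\log Z_{W^s}(x)\preceq N^{-1/2}$ and $\partial_{s_1}\partial_{s_2}V\preceq N^{-1}Z_{W^s}(x)$. Hence $V(0,0)\preceq N^{-1}Z_W(x)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
The argument is the same for both ensembles. Write $W:=W_N$ and $\Phi:=\Phi_0$. We realize $H_N$ by choosing a random set $\mathcal E$ of positions, and replacing $W_e$ for $e\in\mathcal E$ by an independent entry $b_e$ conditioned to exceed $\theta$ in modulus. By \eqref{trunc}, $\pp(\mathcal E=\emptyset)\to1$. So it suffices to show that the non-empty sets contribute $o(Z_W(0))$.

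Condition on $\mathcal E$, and let $n:=|\mathcal E|$. Put $\nu_e:=1$ for diagonal positions and $\nu_e:=2$ otherwise. We claim that
\begin{equation}\label{remez}
\Phi(H_N)\le C^n\prod_{e\in\mathcal E}(1+|b_e|/\theta)^{\nu_e\gamma}\sum_B\Phi(W+B),
\end{equation}
where the sum runs over at most $C^n$ small matrices $B$ which are supported on $\mathcal E$ and depend only on $\mathcal E$.

To see this, first apply Lemma~\ref{poly} to each position $e\in\mathcal E$ in turn, writing the entry as $W_e+\theta t$. As $|b_e-W_e|\le2|b_e|$, this gives \eqref{remez} with matrices $B$ whose entries are bounded by $\theta$. Next, for each row $p$ containing $d_p\ge1$ positions of $\mathcal E$, multiply the entries of $B$ in row and column $p$ by $t/d_p$. The determinants have degree at most two in $t$. So Lemma~\ref{poly} replaces $t=d_p$ by points of $\mathcal Y\subset[0,1]$, at the cost of a factor $C(1+d_p)^{2\gamma}\le C^{d_p}$. After all rows have been treated, $B$ is small. Since $\sum_pd_p\le2n$, \eqref{remez} follows.

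Adding the entries of $B$ one at a time and using \eqref{sup} in case (A), we find $\Gamma\preceq1$ with $\Gamma\to\infty$ such that $Z_{W+B}(0)\le\Gamma^nZ_W(0)$ for all $n$. For $n\le\Gamma^2$, Propositions \ref{shift} and \ref{flat} give the better bound $C^nZ_W(0)$, because $\psi(B)\le C^n$ and $|\phi(B)|\le Cn$. By \eqref{remez} and \eqref{trunc}, the non-empty sets therefore contribute at most
$$
Z_W(0)\Big(\sum_{1\le n\le\Gamma^2}\frac{(C\varepsilon_N)^n}{n!}+\sum_{n>\Gamma^2}\frac{(C\Gamma\varepsilon_N)^n}{n!}\Big)=o(Z_W(0)).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Let $\Phi^{x,y}$ be the product $\Phi_0$ with $(x+\ii y)/N$ added to all $z_j$ with $j\notin J_0$. Let $Z(x,y)$ be its expectation for $W_N$ or for $W_N^\circ$. For $y>0$ the function $\log\Phi^{x,y}$ is harmonic in $(x,y)$, so $\log Z$ is subharmonic. Fix an even smooth probability density $\chi$ supported in $[-1,1]$, and put
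$$
\Lambda(y):=\int\chi(x)\log Z(x,y)\,dx .
$$
By Lemma~\ref{stein}, there is $\Gamma\preceq1$ with $\Gamma\to\infty$ such that $\Lambda'(1)\le\Gamma$ for both ensembles. Put $y_0:=\Gamma^{-2}$. By Proposition~\ref{flat}, $\log Z(x,y)$ is affine in $x\in[-1,1]$ up to $o(1)$, uniformly in $y\in[y_0,1]$. For such $y$ it follows that
$$
\Lambda(y)=\log Z(0,y)+o(1),\qquad\Lambda''(y)\ge-\int\chi''(x)\log Z(x,y)\,dx=o(1).
$$
Thus $\Lambda'\le\Gamma+1$ on $[y_0,1]$, and $Z(0,2y_0)\le(1+o(1))Z(0,y_0)$. By Proposition~\ref{large},
\begin{equation}\label{double}
\ee\,\Phi^{0,2y_0}(H_N)\le(1+o(1))\,\ee\,\Phi^{0,y_0}(H_N),
\end{equation}
and likewise for $H_N^\circ$.

For $j\notin J_0$, the function $d_j(y):=|\det(z_j+\ii y/N-H_N)|^2$ is a polynomial in $y$ with non-negative coefficients. It is therefore increasing and convex for $y\ge0$, and so
$$
2-\frac{d_j(2y_0)}{d_j(y_0)}\le\frac{d_j(0)}{d_j(y_0)}\le1\le\frac{d_j(2y_0)}{d_j(y_0)}.
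$$
Consider the probability measure with density proportional to $\Phi^{0,y_0}(H_N)$. By \eqref{double}, each ratio $d_j(2y_0)/d_j(y_0)$ tends to $1$ in probability under this measure. Hence so does $\Phi^{0,0}/\Phi^{0,y_0}$, which is bounded by $1$. This proves the proposition with $y=y_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{edge}\,{\rm(b)}]
We first consider the Gaussian ensembles. For $k=1$, the convergence \eqref{koesters} is locally uniform on $\mathbb C^2$. To see this, recall that \cite{Ko2} writes $f_N^\circ(\lambda_1,\lambda_2)/N!$ as an integral over the circle $|z|=1-N^{-1/3}$, and estimates the modulus of the integrand. Passing from $(\re\lambda_1,\re\lambda_1)$ to $(\lambda_1,\bar\lambda_1)$ multiplies the integrand by $\exp((\im\lambda_1)^2z/(1-z))$, which is bounded on this circle. So $c_{N,1}f_N^\circ$ is locally bounded on $\{\mu_2=\bar\mu_1\}$, and then on $\mathbb C^2$ by the Cauchy--Schwarz inequality. Now Vitali's theorem applies.

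For general $k$ we use the identities of \textsc{Strahov} and \textsc{Fyodorov} \cite{SF} and \textsc{Borodin} and \textsc{Strahov} \cite{BS}. With $n:=N+2(k-1)/\beta$, they read
$$
f_N^\circ(\lambda_1,\dots,\lambda_{2k})=\prod_{l=0}^{k-1}\frac{(N+2l/\beta)!}{n!}\times
\begin{cases}
\dfrac{\det\big(f_n^\circ(\lambda_i,\lambda_{k+j})\big)}{\Delta(\lambda_1,\dots,\lambda_k)\,\Delta(\lambda_{k+1},\dots,\lambda_{2k})}&(\beta=2),\\[12pt]
\dfrac{\pf\big((\lambda_j-\lambda_i)f_n^\circ(\lambda_i,\lambda_j)\big)}{\Delta(\lambda_1,\dots,\lambda_{2k})}&(\beta=1).
\end{cases}
$$
The second identity is usually stated for even $N$, but it holds for both parities. Indeed, de Bruijn's formula expresses $\Delta f_N^\circ$ as a Pfaffian whose leading block is the skew moment matrix of size $N+2k$, bordered if $N$ is odd. The entries of the Schur complement of this block are given by the case of two factors and matrix size $n$. Now insert
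$$
f_n^\circ(\lambda_i,\lambda_j)=\sqrt{2\pi}\,n!\,N^{(4/\beta-1)/6}\,e^{(\lambda_i^2+\lambda_j^2)/4}\big(\mathbb K_\beta(\mu_i,\mu_j)+o(1)\big).
$$
This gives the assertion for $f_N^\circ$ where the $\mu_j$ are distinct, and everywhere by the maximum principle.

For general entries, consider the set $\mathcal T:=\{\mu_{k+j}=\bar\mu_j,\ j=1,\dots,k\}$. On this set,
$$
f_N(\lambda_1,\dots,\lambda_{2k})=N^{kN}F_N\big(\lambda_1/\sqrt N,\dots,\lambda_k/\sqrt N\big)\qquad\text{with}\quad\gamma_1=\dots=\gamma_k=2 .
$$
By part (a), the entire functions $c_{N,k}f_N$ converge locally uniformly on $\mathcal T$ to the stated limit. By H\"older's inequality, they are then locally bounded on $\mathbb C^{2k}$. An entire function is determined by its values on $\mathcal T$, so Vitali's theorem completes the proof.
\end{proof}

\end{document}
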